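\documentclass[aps,prc,a4paper,nofootinbib,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Critical Temperature of Quark Matter with a Chiral Chemical Potential:\\
Meson Fluctuations and Removal of the Scheme Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical temperature, $T_c$, of the chiral transition at nonzero chiral chemical potential, $\mu_5$, in the renormalized two-flavor quark-meson model. Previous work on this model neglected meson fluctuations and found that the sign of $dT_c/d\mu_5^2$ depends on the prescription for a counterterm proportional to $\mu_5^2\sigma^2$. We remove both limitations. Treating the axial anomaly as a soft breaking, we fix the counterterm by the axial Ward identity and compute its meson loop correction. This gives the critical line at finite $N_c$, through next-to-leading order in the couplings, with no parameter adjusted at $\mu_5\neq0$. We also show, without using the Ward identity, that the ambiguous coupling flows to a positive infrared fixed point. Hence $T_c$ rises with $\mu_5$ for every ultraviolet prescription imposed at a high enough scale, and for three colors $T_c^2-T_c^2(0)\to16\mu_5^2/5g^2$, where $g$ is the Yukawa coupling. At large $N_c$ we solve for the line at arbitrary coupling and $\mu_5$. It rises for every $g$ if and only if $T_c(0)<e^{\gamma_E}\sqrt{4/N_c}\,F_\pi$, which is $191$ MeV for $N_c=3$.
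\end{abstract}

\maketitle

\section{Introduction}

Topological gluon configurations convert left-handed quarks into right-handed ones through the axial anomaly, and can leave a region of hot matter with a net chirality. The equilibrium description of such matter uses a chiral chemical potential, $\mu_5$, coupled to $\bar\psi\gamma_0\gamma_5\psi$~\cite{FKW}. A basic question is how $\mu_5$ moves the critical temperature for chiral symmetry restoration. On the lattice $T_c$ grows with $\mu_5$~\cite{Braguta1,Braguta2}, as anticipated from large-$N_c$ universality~\cite{HY}, whereas the first chiral model calculations gave a decrease~\cite{FRG,CN,GR}.

Ruggieri and Peng~\cite{RP} addressed this problem in the renormalized quark-meson (QM) model. They computed $T_c$ in mean field to order $\mu_5^2$ and found that it depends on a number $\xi$, the finite part of a counterterm. Their three renormalization schemes have $\xi=0$, $1/2$ and $3/2$, and they obtained a rising $T_c$ only for the last one. The same ambiguity is present in the Nambu--Jona-Lasinio (NJL) model, where the sign of the effect depends on the regularization~\cite{YLH}. The medium separation scheme gives a rising $T_c$~\cite{Farias}, also when exchange terms are added~\cite{daSilva}, while a sharp cutoff gives the opposite. In chiral perturbation theory the shift of $T_c$ is governed by new low-energy constants, which are fitted to lattice data~\cite{EGV}. The recent analysis of Ref.~\cite{Chao} concludes that vacuum calibration leaves the coefficient of $\mu_5^2\sigma^2$ undetermined, and fixes it with input at $\mu_5\neq0$.

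Here we determine this coefficient, with the fluctuations of the pions and of the $\sigma$ meson included. We do so in two independent ways. The first uses the fact that for two flavors the 't~Hooft interaction is a meson mass term, which cannot affect the renormalization of dimension-four operators. It leads to our main result, Eq.~\eqref{main}, the critical line through next-to-leading order at finite $N_c$. The second makes no assumption about the axial symmetry. We find that the ambiguous coefficient has an attractive infrared fixed point, which gives the universal law~\eqref{universal}. In addition we solve the mean field theory to all orders in $\mu_5$, and obtain a sharp criterion, Eq.~\eqref{bound}, for $T_c$ to rise. The mean field results hold at any coupling, while those with meson loops are weak coupling expansions.

Several ingredients are known. Andrianov, Espriu and Planells introduced $\mu_5$ in a meson Lagrangian through a covariant derivative, at tree level~\cite{AEP}. For an isospin chemical potential, the analogous counterterm is tied to the pion wave function renormalization~\cite{Brandt}. At large $N_c$ the two problems are dual~\cite{HY,KKZ}, so the mean field potential that we obtain in Section~\ref{sec:ward} is the chiral limit of that of Ref.~\cite{Brandt}, and we do not claim it as new. To our knowledge the meson loop matching, the fixed point, and Eqs.~\eqref{bound}, \eqref{main} and~\eqref{universal} have not appeared before.

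Section~\ref{sec:model} defines the model and isolates the ambiguous coupling. Section~\ref{sec:ren} determines this coupling. Section~\ref{sec:tc} is devoted to the critical temperature, and Section~\ref{sec:concl} contains our conclusions.

\section{Quark-Meson model}\label{sec:model}

We work in the chiral limit, with two flavors and $N\equiv N_cN_f=2N_c$. With $\phi=(\sigma,\bm\pi)$ and $\Gamma=(1,i\gamma_5\bm\tau)$, the Euclidean Lagrangian is
\begin{equation}
{\cal L}=\bar\psi\left(\slashed\partial+i\slashed B\gamma_5+g\,\phi_i\Gamma_i\right)\psi
+\frac12(\partial\phi)^2+\frac12\left(CB^2-\nu^2\right)\phi^2+\frac\lambda4(\phi^2)^2 .
\label{L}
\end{equation}
The constant axial field is $B_\mu=ib\,\delta_{\mu4}$, so that $B^2=-b^2$. In mean field $b=\mu_5$. We keep a separate symbol because meson loops make $b$ run. Up to total derivatives and field-independent terms, $\bar\psi\slashed B\gamma_5\psi$ and $B^2\phi^2$ are the only operators of dimension at most four that contain $B$ and respect the symmetries. The number $C$ is therefore the only coupling that is not fixed by the theory at $\mu_5=0$.

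For a homogeneous condensate let $m=g\sigma$ and $m_0=gF_\pi$. The renormalized mean field potential is $\Omega=\Omega_0+\Omega_5+\Omega_T$, with the vacuum terms~\cite{RP}
\begin{align}
\Omega_0&=\frac{M_\sigma^2}{8F_\pi^2}(\sigma^2-F_\pi^2)^2
+\frac{N}{8\pi^2}\left(\frac34m^4-m_0^2m^2+m^4\log\frac{m_0}{m}\right),\label{O0}\\
\Omega_5&=\frac{N}{2\pi^2}\mu_5^2m^2\left(\log\frac{m}{m_0}-\xi\right)-\frac{N\mu_5^4}{12\pi^2}.\label{O5}
\end{align}
Here $M_\sigma$ is the vacuum curvature mass, and Eq.~\eqref{O5} is exact in $\mu_5$. The schemes RS2 and RS3 of Ref.~\cite{RP} are $\xi=1/2$ and $\xi=3/2$. Their RS1 has $\xi=0$ and an additional dimension-six term $\mu_5^2\sigma^4$, which renormalization does not require.

The quark energies are $\sqrt{(p\pm\mu_5)^2+m^2}$. The two helicity branches join into one integral over $-\infty<p<\infty$. After the shift $k=p+\mu_5$ the term odd in $k$ drops out, and
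\begin{equation}
\Omega_T=-\frac{NT}{\pi^2}\int_{-\infty}^{\infty}dk\,(k^2+\mu_5^2)\log\left(1+e^{-\omega/T}\right),
\qquad \omega=\sqrt{k^2+m^2}.
\label{OT}
\end{equation}
The field-dependent part of $\Omega$ is thus exactly linear in $\mu_5^2$.

\section{Renormalization at $\mu_5\neq0$}\label{sec:ren}

We use dimensional regularization with $d=4-2\epsilon$ and anticommuting $\gamma_5$, and $\overline{\rm MS}$ subtraction at the scale $\bar\mu$. No parity-odd trace is needed.

\subsection{Axial Ward identity}\label{sec:ward}

Nothing constrains $C$ in Eq.~\eqref{L} because the axial partners of $\phi$, the $\eta$ and $\bm a_0$ mesons, have been left out. We collect them in a second $O(4)$ vector $\chi$ and write the $U(2)\times U(2)$ model~\cite{PW}, with $B_\mu=i\mu_5\delta_{\mu4}$ coupled to its Noether current:
\begin{align}
{\cal L}_A={}&\bar\psi\left[\slashed\partial+i\slashed B\gamma_5+g(\phi_i+i\gamma_5\chi_i)\Gamma_i\right]\psi
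+\frac12\left|(\partial_\mu-2iB_\mu)(\phi+i\chi)\right|^2\nonumber\\
&-\frac{\nu^2}{2}\phi^2+\frac{M_A^2}{2}\chi^2+\frac\lambda4(\phi^2+\chi^2)^2
+\lambda'\left[\phi^2\chi^2-(\phi\cdot\chi)^2\right].
\label{LA}
\end{align}
The new parameters are vacuum quantities. At tree level $m_\eta^2=M_A^2+\lambda F_\pi^2$ and $m_{a_0}^2=m_\eta^2+2\lambda'F_\pi^2$. The model~\eqref{L} is the effective theory below $M_A$.

Consider the local transformation
\begin{equation}
\psi\to e^{-i\vartheta\gamma_5}\psi,\qquad
\phi+i\chi\to e^{2i\vartheta}(\phi+i\chi),\qquad
B_\mu\to B_\mu+\partial_\mu\vartheta .
\end{equation}
It leaves ${\cal L}_A$ invariant except for the mass term proportional to $\phi^2-\chi^2$, which is the 't~Hooft determinant. The coefficient of this term has dimension two. A counterterm containing it and two meson fields already has dimension four, and so cannot contain $B$. The field-dependent counterterms with $B$ are therefore those of the invariant theory, in which $B$ appears only in covariant derivatives. There is no independent $B^2\phi^2$ counterterm at any order, and $\mu_5$ is not renormalized. Setting $\chi=0$ in Eq.~\eqref{LA} gives
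\begin{equation}
C=4
\end{equation}
up to meson loops.

We check this on the quark loop. Its term of second order in $B$ is
\begin{equation}
2N\int\frac{d^dp}{(2\pi)^d}\,\frac{2(p\cdot B)^2-(p^2+m^2)B^2+2m^2B^2}{(p^2+m^2)^2}
=4Nm^2B^2I(m),
\label{qloop}
\end{equation}
where
\begin{equation}
I(m)=\int\frac{d^dp}{(2\pi)^d}\frac1{(p^2+m^2)^2}
=\frac1{16\pi^2}\left(\frac1\epsilon+\log\frac{\bar\mu^2}{m^2}\right).
\end{equation}
The first two terms of the numerator in Eq.~\eqref{qloop} form a total derivative. The same loop adds $2Ng^2I(m)$ to the coefficient $Z$ of the pion kinetic term. For $C=4$ the tree and loop terms thus combine into $2B^2\sigma^2Z$, and the wave function counterterm makes the sum finite, with $Z=1+(Ng^2/4\pi^2)\log(\bar\mu/m)$.

The pion decay constant obeys $F_\pi^2=Z\sigma^2$ in the vacuum, so the normalization $\langle\sigma\rangle=F_\pi$ used in Eq.~\eqref{O0} means $\bar\mu=m_0$. Comparison with Eq.~\eqref{O5} then gives $\xi=\pi^2C/Ng^2$. The Ward identity selects
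\begin{equation}
\xi=\xi_W\equiv\frac{4\pi^2}{Ng^2}=\frac{4\pi^2F_\pi^2}{Nm_0^2}.
\label{xiW}
\end{equation}
The medium separation scheme~\cite{Farias,daSilva} produces this same $\mu_5^2$ term in the NJL model, so in mean field it respects the Ward identity.

\subsection{Matching with meson loops}\label{sec:match}

We now integrate out $\chi$ at one loop. On a constant background $\sigma$ the fluctuations split into four pairs $(\phi_i,\chi_i)$. At $B=0$ their squared masses are
\begin{align}
m_1^2&=-\nu^2+3\lambda\sigma^2, & m_2^2&=M_A^2+\lambda\sigma^2 &&\text{(one pair)},\nonumber\\
m_1^2&=-\nu^2+\lambda\sigma^2, & m_2^2&=M_A^2+(\lambda+2\lambda')\sigma^2 &&\text{(three pairs)}.
\label{masses}
\end{align}
The covariant derivative mixes the two members of a pair, whose determinant is
\begin{equation}
(p^2+m_1^2+4B^2)(p^2+m_2^2+4B^2)-16(p\cdot B)^2 .
\end{equation}
With $D_j=1/(p^2+m_j^2)$, the $O(B^2)$ term that each pair contributes to the potential is
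\begin{equation}
2B^2\int\frac{d^dp}{(2\pi)^d}\left(D_1+D_2-\frac4d\,p^2D_1D_2\right)
=\frac{B^2}{16\pi^2}\left[m_1^2+m_2^2-\frac{2m_1^2m_2^2}{m_2^2-m_1^2}\log\frac{m_2^2}{m_1^2}\right].
\label{pair}
\end{equation}
To evaluate it we used $p^2D_1D_2=(m_2^2D_2-m_1^2D_1)/(m_2^2-m_1^2)$ and the tadpole integral $(m_j^2/16\pi^2)[-1/\epsilon+\log(m_j^2/\bar\mu^2)-1]$. The result is finite and vanishes for $m_1=m_2$, as the Ward identity requires.

In the effective theory~\eqref{L} only the light member propagates, with squared mass $m_1^2+4B^2$. Its subtracted $O(B^2)$ term is $(B^2/16\pi^2)\,2m_1^2[\log(m_1^2/\bar\mu^2)-1]$. For large $M_A$, Eq.~\eqref{pair} exceeds this by
\begin{equation}
\frac{B^2}{16\pi^2}\left[m_2^2+m_1^2\left(3-4\log\frac{M_A}{\bar\mu}\right)\right].
\end{equation}
The logarithm of the light mass has cancelled, so the difference is local. By Eq.~\eqref{masses}, the coefficients of $\sigma^2$ in $\sum m_1^2$ and $\sum m_2^2$ are $6\lambda$ and $4\lambda+6\lambda'$. The quark loop is the same in the two theories, and tree exchange of $\chi$ only gives operators suppressed by $1/M_A^2$. The matching conditions are therefore $b=\mu_5[1+O(g^2)]$ and
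\begin{equation}
Cb^2=\mu_5^2\left[4+\frac1{4\pi^2}\left(11\lambda+3\lambda'-12\lambda\log\frac{M_A}{\bar\mu}\right)\right].
\label{match}
\end{equation}

\subsection{Infrared fixed point}\label{sec:fp}

We now set Eq.~\eqref{LA} aside, and let $C$ take an arbitrary value $C_\Lambda$ at some scale $\Lambda$ where the couplings are perturbative. With $t=\log\bar\mu$, the couplings of the $B=0$ theory obey
\begin{align}
16\pi^2\frac{dg^2}{dt}&=4Ng^4,\qquad
16\pi^2\frac{d\lambda}{dt}=24\lambda^2+8Ng^2\lambda-8Ng^4,\nonumber\\
16\pi^2\frac{d\nu^2}{dt}&=(12\lambda+4Ng^2)\nu^2 .
\label{RG0}
\end{align}
These are the one-loop equations of the Higgs--Yukawa sector of the Standard Model~\cite{MV} with $y_t=y_b=\sqrt2\,g$ and no gauge couplings.

Two more equations are needed. (Renormalization of Yukawa theories to first order in constant backgrounds is treated in Ref.~\cite{FA}.) The inverse quark propagator is $i(\slashed p+\slashed B\gamma_5)$. A Yukawa vertex flips chirality, so the internal quark of the self-energy sees the opposite axial field. Each of the four mesons then adds
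\begin{equation}
\frac{g^2}{16\pi^2}\log\frac\Lambda{\bar\mu}\;i(\slashed p-\slashed B\gamma_5).
\end{equation}
Restoring the normalization of $\slashed p$ multiplies $B$ by $1-(8g^2/16\pi^2)\log(\Lambda/\bar\mu)$. The product $Cb^2$ is renormalized like $\nu^2$, and receives in addition the divergence of Eq.~\eqref{qloop}. Hence
\begin{equation}
16\pi^2\frac{db}{dt}=8g^2b,\qquad
16\pi^2\frac{d(Cb^2)}{dt}=(12\lambda+4Ng^2)Cb^2-16Ng^2b^2 .
\label{RGb}
\end{equation}
At $C=4$ the second equation gives $48\lambda b^2$, which agrees with the $\bar\mu$ dependence of Eq.~\eqref{match}.

Following the method of Pendleton and Ross~\cite{PR}, we introduce $\rho=\lambda/g^2$ and use $s=\log r$ as flow parameter, where
\begin{equation}
r=\frac{g^2(\bar\mu)}{g_\Lambda^2}=\left(1+\frac{Ng_\Lambda^2}{4\pi^2}\log\frac\Lambda{\bar\mu}\right)^{-1}.
\end{equation}
The infrared limit is $s\to-\infty$. Equations~\eqref{RG0} and~\eqref{RGb} become
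\begin{equation}
\frac{d\rho}{ds}=\frac{6\rho^2+N\rho-2N}{N},\qquad
\frac{dC}{ds}=\theta\,C-4,\qquad \theta\equiv\frac{3\rho+N-4}{N}.
\label{flow}
\end{equation}
The right side of the first equation has a single positive root, $\rho_*=(\sqrt{N^2+48N}-N)/12$, and changes sign there from negative to positive. Every $\rho_\Lambda>0$ therefore flows monotonically to $\rho_*$. For $N_c\geq2$ it follows that $\theta$ is bounded below by a positive constant and tends to $\theta_*=\theta(\rho_*)$. The solution of the second equation is
\begin{equation}
C(s)=C_\Lambda\,e^{-\int_s^0\theta}+4\int_0^{|s|}d\tau\,e^{-\int_s^{s+\tau}\theta}.
\label{Csol}
\end{equation}
The first term vanishes as $s\to-\infty$. The second is positive, and tends to $4/\theta_*$ by dominated convergence. Thus $C_\Lambda\geq0$ implies $C>0$ at all lower scales, and for any $C_\Lambda$
\begin{equation}
C\to C_*=\frac{16N}{3N-16+\sqrt{N^2+48N}} .
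\label{Cstar}
\end{equation}
For $N\to\infty$ we recover $C_*=4$, the Ward identity value, although no axial symmetry was assumed.

For three colors the flow can be integrated explicitly. The first of Eqs.~\eqref{flow} is $d\rho/ds=(\rho-1)(\rho+2)$, which gives $(\rho-1)/(\rho+2)=wr^3$ with $w=(\rho_\Lambda-1)/(\rho_\Lambda+2)$. Then $\exp\int\theta\,ds\propto r^{5/6}(1-wr^3)^{-1/2}$, and
\begin{equation}
C=\frac{r^{5/6}}{\sqrt{1-wr^3}}\left[C_\Lambda\sqrt{1-w}+4\int_r^1dv\,v^{-11/6}\sqrt{1-wv^3}\right]
=\frac{24}5+O(r^{5/6}).
\label{C3}
\end{equation}
The memory of the ultraviolet prescription is confined to the $O(r^{5/6})$ term. Table~\ref{tab} collects the determinations of $C$.

\begin{table}[t]
\begin{tabular}{||l|c|l||}
\hline
Condition & $C$ & Status\\
\hline
RS2, RS3 of Ref.~\cite{RP} & $Ng^2/2\pi^2$, $3Ng^2/2\pi^2$ & prescriptions, mean field\\
Ward identity & $4$ & mean field, any $g$\\
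Ward identity with meson loops & Eq.~\eqref{match} & finite $N_c$, one loop\\
Infrared fixed point & $24/5$ & $N_c=3$, any $C_\Lambda$, $r\to0$\\
\hline
\end{tabular}
\caption{\label{tab}Values of the coupling $C$ that multiplies $-b^2\phi^2/2$.}
\end{table}

\section{The Critical Temperature}\label{sec:tc}

We write $T_0$ for the critical temperature at $\mu_5=0$.

\subsection{Mean field, to all orders in $\mu_5$}

Let $u=m^2$ and $n=1/(e^{\omega/T}+1)$, and define
\begin{equation}
\ell=\frac{\pi^2M_\sigma^2}{Ng^2m_0^2},\qquad
\Lambda_4=m_0e^{\ell},\qquad \Lambda_5=m_0e^{\xi-1/2},\qquad
{\cal M}(u,T)=m\exp\left(2\int_0^\infty dk\,\frac n\omega\right).
\end{equation}
Differentiation of Eqs.~\eqref{O0}--\eqref{OT} gives $\partial_u\Omega=(N/2\pi^2)G$, with
\begin{align}
G&=G_0+\mu_5^2\log({\cal M}/\Lambda_5),\label{G}\\
G_0&=\frac14\left[(1+2\ell)(u-m_0^2)+u\log\frac{m_0^2}u\right]+2\int_0^\infty dk\,\frac{k^2n}\omega .
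\end{align}
To take the limit $u\to0$ we write $2n=1-\tanh(\omega/2T)$. For large $Q$ one has $\int_0^Qdk/\omega\simeq\log(2Q/m)$, and the BCS integral is $\int_0^Qdk\,\tanh(k/2T)/k\simeq\log(2e^{\gamma_E}Q/\pi T)$. Therefore
\begin{equation}
{\cal M}(0,T)=\pi e^{-\gamma_E}T,\qquad
G_0(0,T)=\frac{\pi^2}6(T^2-T_0^2),\qquad T_0^2=\frac{3(1+2\ell)}{2\pi^2}m_0^2 .
\label{limits}
\end{equation}
The critical line, $G(0,T_c)=0$, is
\begin{equation}
T_c^2=T_0^2+\frac{6\mu_5^2}{\pi^2}\log\frac{T_\infty}{T_c},\qquad
T_\infty=\frac{m_0}\pi e^{\xi+\gamma_E-1/2}.
\label{line}
\end{equation}
Since $G(0,T)$ increases strictly with $T$, the solution is unique. In terms of the Lambert function $W$,
\begin{equation}
T_c^2=z\,W\!\left(\frac{T_\infty^2}{z}\,e^{T_0^2/z}\right),\qquad z=\frac{3\mu_5^2}{\pi^2}.
\label{W}
\end{equation}
By Eq.~\eqref{line}, $T_c-T_0$ and $T_\infty-T_c$ have the same sign, and $dT_c/dz=T_c\log(T_\infty/T_c)/(T_c^2+z)$. Thus $T_c$ moves monotonically from $T_0$ to $T_\infty$ as $\mu_5$ grows.

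At small $\mu_5$,
\begin{equation}
T_c=T_0+\frac{3\mu_5^2}{\pi^2T_0}\left(\xi+\gamma_E-\frac12-\log\frac{\pi T_0}{m_0}\right)+O(\mu_5^4).
\end{equation}
The corresponding formula of Ref.~\cite{RP} has $+1/2$ in place of $-1/2$, and $F_\pi$ in place of $m_0$. Both differences come from the high temperature expansion: the thermal integral depends on $\sigma$ only through $g\sigma$, and its constant is fixed by Eq.~\eqref{limits}.

We now impose $\xi=\xi_W$. Using $m_0=2\pi F_\pi/\sqrt{N\xi_W}$ and the inequality $e^{2\xi_W-1}\geq2\xi_W$, we find
\begin{equation}
T_\infty=T_*\sqrt{\frac{e^{2\xi_W-1}}{2\xi_W}}\;\geq\;T_*\equiv e^{\gamma_E}\sqrt{\frac8N}\,F_\pi ,
\label{bound}
\end{equation}
with equality at $g^2=8\pi^2/N$. If $T_0<T_*$, the critical temperature increases strictly with $\mu_5$, for all $\mu_5$ and every Yukawa coupling. If $T_0\geq T_*$, it fails to increase for $g^2=8\pi^2/N$, so the criterion is sharp. For $N=6$ and $F_\pi=93$ MeV we have $T_*\simeq191$ MeV, above both values used in Ref.~\cite{RP}, $T_0=150$ and $180$ MeV. For $m_0=300$ MeV, $\xi_W\simeq0.63$ and $T_\infty\simeq194$ MeV.

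We still have to exclude a first order transition that would precede the line~\eqref{line}. An integration by parts in $G_0$, and the expansion of $\tanh$ in the frequencies $\omega_j=(2j+1)\pi T$, give
\begin{equation}
\partial_uG_0=\frac12\log\frac{\Lambda_4}{\cal M},\qquad
\partial_u\log{\cal M}=\pi T\sum_{j\geq0}(\omega_j^2+u)^{-3/2}>0 .
\label{convex}
\end{equation}
Beyond ${\cal M}=\Lambda_4$ the effective quartic coupling is negative. This is the usual large-field instability of the renormalized one-loop potential, already present in Eq.~\eqref{O0}. We therefore restrict $u$ to the interval $[0,u_T)$ on which ${\cal M}<\Lambda_4$. By Eqs.~\eqref{G} and~\eqref{convex}, $G$ increases strictly on this interval for every $\mu_5$.

Suppose that $\Lambda_5\leq\Lambda_4$. The interval is then nonempty at $T_c$, because $\pi e^{-\gamma_E}T_\infty=\Lambda_5$ and
\begin{equation}
(\pi e^{-\gamma_E}T_0)^2=\tfrac32e^{-2\gamma_E}(1+2\ell)m_0^2<\Lambda_4^2 .
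\end{equation}
At $u_T$ the $\mu_5^2$ term of $G$ is nonnegative and $G_0$ has its maximum, so
\begin{equation}
G(u_T,T)\geq G_0(\Lambda_4^2,T)\geq G_0(\Lambda_4^2,0)=\frac{m_0^2}4\left(e^{2\ell}-1-2\ell\right)>0 .
\end{equation}
Hence $G$ has exactly one zero in the interval for $T<T_c$, and none for $T>T_c$. That zero is the minimum of $\Omega$ on the interval, and it tends continuously to $u=0$ at $T_c$. The transition is second order for all $\mu_5$, in line with the absence of an endpoint in the numerical study of Ref.~\cite{daSilva}.

For $\xi=\xi_W$ the condition $\Lambda_5\leq\Lambda_4$ reads $R\xi_W^2-2\xi_W+1\geq0$, with $R=NM_\sigma^2/8\pi^2F_\pi^2$. It holds for every $g$ when $R\geq1$, that is for $M_\sigma\gtrsim337$ MeV.

\subsection{Meson fluctuations}

We now keep $N$ finite and count $\lambda\sim\lambda'\sim g^2\ll1$, with $T\ll M_A$. At lowest order the squared thermal mass of $\phi$ is
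\begin{equation}
-\nu^2-Cb^2+\alpha T^2,\qquad \alpha=\frac\lambda2+\frac{Ng^2}6 .
\label{LO}
\end{equation}
Since $C$ is positive and of order one, $\nu^2$ and $b^2$ are at most of order $g^2T^2$ on the critical line. We make no expansion in $b^2/\nu^2$.

Near $T_c$ the static meson modes are not perturbative, and we use dimensional reduction~\cite{BN,KLRS}. Integrating out the quarks and the nonstatic meson modes gives a three-dimensional $O(4)$ theory with quartic coupling $\lambda_3=\lambda T[1+O(g^2)]$ and mass parameter $m_3^2$. Its continuous transition occurs at $m_3^2=y_c\lambda_3^2$, where $m_3^2$ is renormalized at the scale $\lambda_3$ and $y_c$ is a nonperturbative number. Next-to-leading accuracy thus requires $m_3^2$ through $O(g^4T^2)$ and $\lambda_3$ at leading order.

Terms odd in $b$ vanish by parity. The even terms are of three kinds.
\begin{enumerate}
\item The vertex $Cb^2\phi^2$ enters every diagram only through the sum $\nu^2+Cb^2$.
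\item The quark loop with two insertions of $b$ is of order $g^2b^2\sim g^4T^2$. It follows from Eqs.~\eqref{G} and~\eqref{limits} on setting $\xi=0$ and $m_0\to\bar\mu$ in $\Lambda_5$, and it adds $(Ng^2/\pi^2)b^2[\log(\pi T/\bar\mu)-\gamma_E+1/2]$ to $m_3^2$.
\item Every other diagram with $b$ on a quark line has more loops or more insertions, and contributes to $m_3^2$ at $O(g^6T^2)$. The relative corrections from $b$ to $\lambda_3$ and to the field normalization are $O(g^2b^2/T^2)=O(g^4)$.
\end{enumerate}
To the required order, the three-dimensional theory is therefore that of $\mu_5=0$ with $\nu^2$ replaced by $\nu^2+\Delta(T)$, where
\begin{equation}
\Delta(T)=Cb^2+\frac{Ng^2}{\pi^2}b^2\left(\log\frac{\bar\mu}{\pi T}+\gamma_E-\frac12\right).
\label{Delta}
\end{equation}
Let $\nu_c^2(T)$ be the value of $\nu^2(\bar\mu)$ for which $T$ is the critical temperature at $\mu_5=0$. Then
\begin{equation}
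\nu_c^2(T_c)=\nu^2+\Delta(T_c),\qquad \nu_c^2(T_0)=\nu^2 .
\label{crit}
\end{equation}

We only need the ratio of these two equations, and the renormalization group fixes it. For $\bar\mu=T$, dimensional analysis shows that $\nu_c^2/T^2$ is a function of $g^2(T)$ and $\lambda(T)$ alone. This function is $\alpha+O(g^4\log g)$, where the correction contains the two-loop thermal mass and $y_c$. Evolving $\nu_c^2$ back to a fixed $\bar\mu$, we obtain
\begin{equation}
\frac{d\log\nu_c^2}{d\log T}=2+\frac1\alpha\frac{d\alpha}{dt}-\frac{12\lambda+4Ng^2}{16\pi^2}+O(g^4\log g).
\end{equation}
The two-loop term and $y_c$ enter only the remainder. Equation~\eqref{RG0} gives $16\pi^2d\alpha/dt=12\lambda^2+4Ng^2\lambda-4Ng^4+\frac23N^2g^4$. The right side is therefore $2+\zeta$, with
\begin{equation}
\zeta=\frac{3\lambda^2-2Ng^4}{8\pi^2\alpha}.
\label{zeta}
\end{equation}
For three colors this simplifies to $\zeta=3(\lambda-2g^2)/4\pi^2$.

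Combining Eqs.~\eqref{match}, \eqref{Delta} and~\eqref{crit}, we arrive at the main result of this article:
\begin{align}
\left(\frac{T_c}{T_0}\right)^{2+\zeta}&=1+K(T_c)\,\frac{\mu_5^2}{\nu^2},\label{main}\\
K(T)&=4+\frac{Ng^2}{\pi^2}\left(\log\frac{\bar\mu}{\pi T}+\gamma_E-\frac12\right)
+\frac1{4\pi^2}\left(11\lambda+3\lambda'-12\lambda\log\frac{M_A}{\bar\mu}\right).\label{K}
\end{align}
Every parameter in these equations belongs to the theory at $\mu_5=0$. At fixed $T_c/T_0$ the relative errors are $O(g^4\log g)$ and $O(g^2T^2/M_A^2)$, apart from terms of order $e^{-M_A/T}$. If $g^2\log(M_A/T)$ is not small, Eq.~\eqref{match} should be imposed at $\bar\mu=M_A$ and evolved with Eq.~\eqref{flow}.

Differentiating Eq.~\eqref{main}, we find
\begin{equation}
\frac{d\log T_c}{d\mu_5^2}=\frac{K(T_c)}{(2+\zeta)\,\nu^2\,(T_c/T_0)^{2+\zeta}+Ng^2\mu_5^2/\pi^2}.
\end{equation}
Since $K=4+O(g^2)$, the critical temperature rises strictly wherever the expansion applies. The leading term of $K$ is the familiar shift of the condensation temperature of a relativistic Bose gas by a chemical potential~\cite{Kapusta}. The second term is the quark loop. The third term and the exponent $\zeta$ are the effects of meson fluctuations.

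Equation~\eqref{main} passes two checks. First, $dK/dt=4(12\lambda+4Ng^2)/16\pi^2$, so by Eq.~\eqref{RG0} the ratio $K/\nu^2$ is independent of $\bar\mu$ to this order. Second, let $N\to\infty$ with $\lambda$, $\lambda'$ and $g^2$ of order $1/N$. Then $\zeta$ and the last term of $K$ vanish, and $\nu^2=Ng^2T_0^2/6$. For $\bar\mu=m_0$, Eq.~\eqref{main} becomes exactly Eq.~\eqref{line} with $\xi=\xi_W$. The formula thus contains the complete mean field line.

\subsection{Universal limit}

Finally we consider the model~\eqref{L} with an arbitrary ultraviolet prescription $C_\Lambda$. Equation~\eqref{LO}, with couplings evaluated at $\bar\mu\sim T_0$, gives $T_c^2=T_0^2+Cb^2/\alpha$. By Eq.~\eqref{Csol} the shift is positive at every $T_0\ll\Lambda$ if $C_\Lambda\geq0$. It is positive for any $C_\Lambda$ once $\Lambda/T_0$ is large enough. In that limit $g^2$ decreases, so higher loop corrections also become small.

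For three colors $\lambda\to g^2$, $\alpha\to3g^2/2$ and $C\to24/5$. Therefore
\begin{equation}
T_c^2=T_0^2+\frac{16}5\,\frac{b^2}{g^2}\left[1+O(r^{5/6})+O(g^2\log g)\right].
\label{universal}
\end{equation}
Here $b$ is the chiral chemical potential that appears in the quark dispersion relation at the scale of the transition. By Eq.~\eqref{RGb} it equals $r^{1/3}$ times its value at $\Lambda$. Since $\nu^2\to m_0^2$, the same law can be written as
\begin{equation}
\frac{T_c^2}{T_0^2}\to1+\frac{24}5\,\frac{b^2}{m_0^2}.
\end{equation}
The coefficient does not depend on $C_\Lambda$, $\lambda_\Lambda$ or $g_\Lambda$.

\section{Conclusions}\label{sec:concl}

We have traced the scheme dependence of $T_c(\mu_5)$ in the QM model to a single coupling, $C$, and have determined this coupling. When the anomaly is represented by the 't~Hooft term, the Ward identity fixes $C$ in terms of vacuum parameters. The critical line, with meson fluctuations included, is then Eq.~\eqref{main}. Without that assumption $C$ still flows to a positive fixed point, equal to $24/5$ for three colors, and the line approaches Eq.~\eqref{universal}. In both cases $T_c$ increases with $\mu_5$, as it does on the lattice, and no information at $\mu_5\neq0$ is used as input. In mean field the line is known at any coupling, Eq.~\eqref{W}, and for three colors it rises for every $g$ provided $T_0<2.05\,F_\pi$.

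These are results for the QM model in the chiral limit, and the mean field analysis is restricted to homogeneous condensates. They are not a derivation of the sign of the effect in QCD, which also contains hard $U(1)_A$ breaking terms that are subleading in $1/N_c$. The meson loop results are controlled only at weak coupling, and the approach to the fixed point is logarithmic. At phenomenological couplings, $Ng^2/4\pi^2\simeq1.6$, the large-$N_c$ line~\eqref{W} is the formula to use, and the size of its $1/N_c$ correction remains open. A functional renormalization group calculation with $C$ initialized by Eq.~\eqref{match} could determine it.

\end{document}
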